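\documentclass[a4paper,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notn}{Notations}

\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Blow-up for a fixed linear perturbation]{Blow-up phenomena for a fixed linear perturbation of the Yamabe problem with prescribed boundary mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On any compact manifold with boundary of dimension $n\ge3$, we show that a fixed coercive linear perturbation of the scalar-flat Yamabe problem has an unbounded set of positive solutions as soon as the perturbation is positive at one boundary point. If $n\ge5$ and the perturbation is positive, the same holds with prescribed mean curvature $K+t$, for every $C^2$ function $K$ and almost every $t>-\min K$. No symmetry or nondegeneracy is assumed.
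\end{abstract}

\maketitle

\section{Introduction}

On a closed Riemannian manifold $(M,g)$ of dimension $n\ge3$, the conformal metrics of constant scalar curvature correspond to the positive solutions of
\[
L_gu:=-\Delta_gu+\tfrac{n-2}{4(n-1)}R_gu=\kappa u^{\frac{n+2}{n-2}} .
\]
A solution always exists (see \cite{LP}). Apart from the round sphere, the normalized solutions form a compact set if $n\le24$ \cite{KMS}, and may fail to do so if $n\ge25$ \cite{Br,BM}. This compactness is sensitive to the linear term. Chen, Wei and Yan \cite{CWY} for $n\ge5$, and V\'etois and Wang \cite{VW} for $n=4$, found unbounded sequences of solutions on the sphere after adding a positive constant to $L_g$. Their constructions use symmetry.

\bigskip

Now let $M$ be compact and connected with boundary, with outer unit normal $\nu$ and mean curvature $h_g$. A scalar-flat conformal metric with mean curvature $2K$ is given by a positive solution of
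\begin{equation}\label{eq:geo}
\left\{\begin{array}{ll}
L_gv=0&\text{in }M\\
\partial_\nu v+\frac{n-2}{2}h_gv=(n-2)Kv^{\frac n{n-2}}&\text{on }\partial M.
\end{array}\right.
\end{equation}
For $K\equiv1$ this is Escobar's problem \cite{E1}. It is solvable on every manifold of positive type, the last cases being due to Mayer and Ndiaye \cite{MN}. Almaraz \cite{A1} gave non-compact examples for $n\ge25$, and Gong, Kim, Musso and Wei \cite{GKMW1,GKMW2} have recently found the exact range of compactness: apart from the ball, it is $n\le14$ in general and $n\le21$ for umbilic boundary. For nonconstant $K$ there are obstructions of Kazdan--Warner type \cite{E2}. On the unit ball, for instance, \eqref{eq:geo} has no positive solution if $K=x_1+t$, whatever the constant $t$. Infinitely many solutions have been built on the ball for suitable symmetric functions $K$ \cite{WZ}.

We are concerned with the \emph{linear perturbation problem}
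\begin{equation}\label{eq:P}
\left\{\begin{array}{ll}
L_gv=0&\text{in }M\\
\partial_\nu v+\frac{n-2}{2}h_gv+\varepsilon\gamma v=(n-2)Kv^{\frac n{n-2}}&\text{on }\partial M.
\end{array}\right.
\end{equation}
We call \eqref{eq:P} \emph{coercive} if the quadratic form
\begin{equation}\label{eq:norm}
\|v\|^2:=\int_M\Big(|\nabla v|^2+\tfrac{n-2}{4(n-1)}R_gv^2\Big)+\int_{\partial M}\Big(\tfrac{n-2}2h_g+\varepsilon\gamma\Big)v^2
\end{equation}
is positive definite on $H^1(M)$. On a manifold of positive type this holds if $\gamma\ge0$ or if $\varepsilon$ is small.

For $K\equiv1$ and $\gamma>0$, Ghimenti, Micheletti and Pistoia constructed solutions of \eqref{eq:P} which blow up as $\varepsilon\to0$. They did so for $n\ge7$ when the boundary has no umbilic point \cite{GMP1}, and for $n\ge11$ when the boundary is umbilic and the Weyl tensor has no zero on it \cite{GMP2}. In \cite{GMP2} they expect that it suffices for $\gamma$ to be positive somewhere. These results leave open the following question:
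\begin{itemize}
\item[(Q)] \emph{Is the set of positive solutions of \eqref{eq:P} unbounded for a fixed $\varepsilon>0$, on an arbitrary manifold and for an arbitrary function $K$?}
\end{itemize}
Our answer is the following.

\begin{thm}\label{thm:main}
Let $(M,g)$ be a smooth compact connected Riemannian manifold with boundary, of dimension $n\ge3$. Let $\gamma$ and $K$ be H\"older continuous on $\partial M$, and let $\varepsilon>0$ be such that \eqref{eq:P} is coercive. Suppose that $K$ attains its minimum at a point $q_0$ with $\gamma(q_0)>0$, and that either
\begin{itemize}
\item[(a)] $K$ is constant near $q_0$, or
\item[(b)] $n\ge4$ and $K(q)-K(q_0)=o\big(d(q,q_0)^{\frac{n-2}{n-3}}\big)$ as $q\to q_0$.
\end{itemize}
Then, for almost every $t>-K(q_0)$, problem \eqref{eq:P} with $K+t$ in place of $K$ has a sequence of positive solutions $v_j$ such that
\[
\max_{\partial M}v_j\to+\infty\qquad\text{and}\qquad\int_{\partial M}\big(K-K(q_0)\big)v_j^{\frac{2(n-1)}{n-2}}\to0 .
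\]
\end{thm}

If $n\ge5$, condition (b) holds for \emph{every} $K\in C^2(\partial M)$. If $K$ is constant, the parameter $t$ can be scaled away, and no exceptional set remains.

\begin{thm}\label{thm:const}
Let $(M,g)$ be as above, let $\gamma$ be H\"older continuous, $\varepsilon>0$ and $K\equiv1$.
\begin{itemize}
\item[(i)] If \eqref{eq:P} is coercive and $\gamma$ is positive at one point of $\partial M$, then \eqref{eq:P} has a sequence of positive solutions $v_j$ with $\max_{\partial M}v_j\to+\infty$.
\item[(ii)] Problem \eqref{eq:P} has a positive solution if and only if it is coercive.
\end{itemize}
\end{thm}

Some comments are in order.
\begin{itemize}
\item[(1)] Theorem \ref{thm:const} shows that blow-up occurs at each single value of $\varepsilon$, with no condition on the dimension, on umbilicity or on the Weyl tensor. The sign condition cannot be dropped. The solutions are bounded if $\gamma\equiv0$, $n\le14$ and $M$ is not conformal to the ball \cite{GKMW2}. They are also bounded if $\gamma<0$, under the geometric hypotheses of \cite{GMP1,GMP2} (see \cite{GM}).

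\item[(2)] By Theorem \ref{thm:main}, in dimension $n\ge5$ an arbitrarily small positive perturbation removes the Kazdan--Warner obstruction for almost every $t$. On the ball with $K=x_1+t$ there is no solution when $\gamma\equiv0$, while for $\gamma>0$ there are infinitely many for almost every $t>1$. The reason for the dimension is a comparison of three terms. A bubble of size $\delta$ gains an energy of order $\varepsilon\gamma\delta$. In a cluster of size $r$ at $q_0$ it loses $(\delta/r)^{n-2}$ by interaction and $r^2$ because of $K$. Both losses can be made negligible exactly when $n\ge5$.

\item[(3)] The proof is a linking argument with $k=2^\ell$ bubbles. The use of sums of many bubbles placed on a cycle goes back to Bahri and Coron \cite{BC} and Bahri and Brezis \cite{BB}. The parity count on binary tree configurations is the one behind the results of Fuks \cite{F} and Gromov \cite{G}. Topological min-max arguments of the same kind appear in the recent preprints \cite{N1,N2,N3}, on the nonlinear Schr\"odinger equation and on the critical Neumann problem. For constant $K$ our proof of multiplicity follows that pattern.

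\item[(4)] In those problems a Palais--Smale sequence loses a multiple of a fixed amount of energy, so a min-max level just above such a multiple must carry a solution. This fails for nonconstant $K$. A bubble at $q$ has energy proportional to $K(q)^{2-n}$, and the Palais--Smale condition fails at every large level. We observe that the $k$-th min-max value is a monotone function of a parameter equivalent to $t$, and that its oscillation tends to zero as $k\to\infty$. Struwe's monotonicity argument \cite{S2} then gives Palais--Smale sequences whose bubbles, however many, have almost the same total energy as if they all lay on the minimum set of $K$.

\item[(5)] We do not know whether the exceptional set of values of $t$ is empty when $K$ is not constant. Also, unlike \cite{GMP1,GMP2}, we do not describe the shape of the solutions, and we make no claim on the number of their peaks.
\end{itemize}

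After setting up the problem (Section \ref{sec:prel}), we build a family of approximate solutions with energy barely above that of $k$ bubbles (Section \ref{sec:upper}). We then show that it links with a set of higher energy than $k$ bubbles (Section \ref{sec:link}), and we conclude in Section \ref{sec:end}.

\section{Preliminaries and variational framework}\label{sec:prel}

\begin{notn}
We set $\Sigma=\partial M$, $m=n-1$, $p=\frac n{n-2}$ and $H=H^1(M)$, with the norm \eqref{eq:norm} and the associated scalar product $\langle\cdot,\cdot\rangle$. We fix $C_1$ such that $\|\nabla u\|_{L^2(M)}\le C_1\|u\|$. The distance of $(M,g)$ is $d$. Points of $\R^n_+$ are written $y=(z,y_n)$. Fermi coordinates at $q\in\Sigma$ are denoted by $\psi_q$, and $R_0>0$ is such that they are defined for $|y|\le R_0$ at every $q$. Near $q_0$ we define them by means of a smooth orthonormal frame. Finally,
\[
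\vartheta(\delta)=\delta\quad\text{if }n\ge4,\qquad\vartheta(\delta)=\delta|\log\delta|\quad\text{if }n=3 .
\]
Constants $c,C$ never depend on the number $k$ of bubbles.
\end{notn}

\begin{rem}\label{rem:norm}
From now on we write $\gamma$ for $\varepsilon\gamma$. Take a smooth $\phi>0$ with $\phi=1$ and $\partial_\nu\phi=-\frac{n-2}2h_g$ on $\Sigma$. Replacing $g$ by $\phi^{4/(n-2)}g$ and $v$ by $v/\phi$ changes neither $\gamma$, $K$, the norm nor the metric of $\Sigma$. So we may assume $h_g\equiv0$. Next, put
\[
V=K-K(q_0)\ge0,\qquad K_\lambda=1+\lambda V,\qquad\lambda=\big(K(q_0)+t\big)^{-1}.
\]
Then $v=\lambda^{\frac{n-2}2}u$ solves \eqref{eq:P} with $K+t$ if and only if
\begin{equation}\label{eq:Pl}
L_gu=0\ \text{ in }M,\qquad\partial_\nu u+\gamma u=(n-2)K_\lambda u^p\ \text{ on }\Sigma .
\end{equation}
It is enough to fix $\bar\lambda>0$ and to treat almost every $\lambda\in(0,\bar\lambda)$. Constants may depend on $\bar\lambda$, but not on $\lambda\in[0,\bar\lambda]$.
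\end{rem}

Problem \eqref{eq:Pl} is the Euler--Lagrange equation of
\[
J_\lambda(u)=\frac12\|u\|^2-\frac{n-2}{p+1}\int_\Sigma K_\lambda(u^+)^{p+1}=J_0(u)-\lambda D(u),
\]
where
\[
D(u)=\frac{n-2}{p+1}\int_\Sigma V(u^+)^{p+1}\ge0 .
\]
Testing with $u^-$ shows that critical points are nonnegative. They are bounded \cite{C}, hence of class $C^1(M)$ and smooth in the interior. By the maximum principle and Hopf's lemma, the nonzero ones are positive. By the trace inequality their norm is bounded away from zero.

The standard bubble is
\[
U(y)=\big((1+y_n)^2+|z|^2\big)^{-\frac{n-2}2},\qquad U_\delta(y)=\delta^{-\frac{n-2}2}U(y/\delta).
\]
It is harmonic, and $-\partial_{y_n}U=(n-2)U^p$ on $\R^m=\partial\R^n_+$. With $\omega=\int_{\R^m}U^{p+1}$ we have $\int_{\R^n_+}|\nabla U|^2=(n-2)\omega$, and the energy of $U$ is
\[
\beta=\frac{(n-2)\,\omega}{2(n-1)} .
\]
Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For $q\in\Sigma$ and $0<\delta\le R\le R_0$ define
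\[
U^R_{\delta,q}(\psi_q(y))=\chi(|y|/R)\,U_\delta(y),
\]
extended by zero. This function does not depend on the choice of the frame.

\begin{lem}\label{lem:one}
Let $u=U^R_{\delta,q}$, $\varrho=\delta+d(\cdot,q)$, and let $\mathbf 1$ be the characteristic function of $\psi_q(\{R/2\le|y|\le R\})$. Then
\begin{equation}\label{eq:point}
\begin{aligned}
|L_gu|&\le C\delta^{\frac{n-2}2}\big(\varrho^{1-n}+R^{-n}\mathbf 1\big)&&\text{in }M,\\
|\partial_\nu u+\gamma u-(n-2)u^p|&\le C\delta^{\frac{n-2}2}\big(\varrho^{2-n}+R^{1-n}\mathbf 1\big)&&\text{on }\Sigma .
\end{aligned}
\end{equation}
Moreover there is $b=b(n)>0$ such that
\begin{equation}\label{eq:exp}
\|u\|^2=(n-2)\omega+b\gamma(q)\vartheta(\delta)+\mathcal E,\qquad\int_\Sigma u^{p+1}=\omega+\mathcal E,\qquad\|J_0'(u)\|^2=\mathcal E,
\end{equation}
where $\mathcal E$ stands for $O\big((\delta/R)^{n-2}\big)+o(\vartheta(\delta))$ as $\delta\to0$, uniformly in $q$ and $R$.
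\end{lem}

Let $(u_j)$ be bounded in $H$, $q_j\in\Sigma$ and $\delta_j\to0$. Up to a subsequence, the functions $\delta_j^{\frac{n-2}2}u_j(\psi_{q_j}(\delta_jy))$ converge weakly in $H^1$ of bounded sets to some $\varphi\in\mathcal D^{1,2}(\R^n_+)$. We call $\varphi$ the \emph{profile} of $(u_j)$ at $(\delta_j,q_j)$. It satisfies $\|\nabla\varphi\|_2\le C_1\limsup\|u_j\|$, and it vanishes if $(u_j)$ is relatively compact in $H$.

\begin{lem}\label{lem:PS}
Let $J_\lambda(u_j)\to c$ and $J_\lambda'(u_j)\to0$. There are a critical point $u\ge0$ of $J_\lambda$, an integer $N\ge0$ and points $\bar q_1,\dots,\bar q_N\in\Sigma$ such that, up to a subsequence,
\[
c=J_\lambda(u)+\beta\sum_{i=1}^NK_\lambda(\bar q_i)^{2-n},\qquad D(u_j)\to D(u)+\frac{(n-2)\omega}{p+1}\sum_{i=1}^NV(\bar q_i)K_\lambda(\bar q_i)^{1-n}.
\]
\end{lem}

\begin{lem}\label{lem:an}
If positive solutions $u_j$ of \eqref{eq:Pl} converge uniformly on $\Sigma$ to a positive solution $u$, then $J_\lambda(u_j)=J_\lambda(u)$ for large $j$.
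\end{lem}

These three lemmas are proved in the Appendix.

\section{The approximate solutions}\label{sec:upper}

We place $k$ bubbles on the fibres of a map $f:\Sigma\to\R^{m-1}$. Choose a smooth triangulation of $\Sigma$ with $q_0$ in the interior of an $m$-simplex. Let $f$ be affine on each simplex and send the vertices to points in general position. Then $f$ has rank $m-1$ on each $m$-simplex, and this has two consequences.
\begin{itemize}
\item[(F1)] Each fibre of $f$ meets each $m$-simplex in at most a segment. So for $0<r\le1$ it is covered by at most $C/r$ sets of diameter at most $r$.
\item[(F2)] There are smooth coordinates $x\in\R^m$ centred at $q_0$ in which $f(x)=f(q_0)+\pi(x)$, where $\pi(x)=(x^2,\dots,x^m)$ forgets the first coordinate.
\end{itemize}

Let $\xi=(q_1,\dots,q_k;\tau_1,\dots,\tau_k;\delta)$, with distinct points $q_i\in\Sigma$, and put $d_{ij}=d(q_i,q_j)$. We define
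\[
S_\xi=\sum_{i=1}^k\tau_iU^{R_0}_{\delta,q_i},\qquad A=k\,\vartheta(\delta),\qquad I=\sum_{i\ne j}\Big(\frac\delta{d_{ij}}\Big)^{n-2}.
\]
Fix a small $\delta_0<\min\{R_0,1/e\}$, and fix $\theta\in(0,\frac12)$ such that
\begin{equation}\label{eq:theta}
\tau^p\tau'-\tfrac12\tau\tau'\ge\tfrac14\qquad\text{whenever }|\tau-1|,\,|\tau'-1|\le\theta .
\end{equation}
Given $\Lambda>0$, consider the open set of all $\xi$ with
\[
|\tau_i-1|<\theta,\qquad0<\delta<\delta_0,\qquad I<\Lambda A .
\]
The symmetric group acts freely on it by permuting the pairs $(q_i,\tau_i)$. The quotient $X$ is a manifold of dimension $km+k+1$, and $\xi\mapsto S_\xi$ is a continuous map from $X$ to $H$. Let
\[
Z=\{\xi\in X:\ f(q_1)=\dots=f(q_k)\}.
\]

\begin{prop}\label{prop:upper}
There are $\Lambda>0$ and a sequence $\eta_k\to0$ such that, for all large $k$,
\begin{itemize}
\item[(i)] $J_0(S_\xi)\le k\beta+\eta_k$ for every $\xi\in Z$;
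\item[(ii)] for every $e>0$ the set $Z_e=\{\xi\in Z:J_0(S_\xi)\ge k\beta+e\}$ is compact.
\end{itemize}
\end{prop}

\begin{proof}
Let $\Lambda$ be arbitrary for the moment. The symbol $o(\cdot)$ refers to $k\to\infty$ and is uniform on $Z$.

\emph{Step 1: the size of the parameters.} Let $\xi\in Z$ and let $\mathcal N(r)$ be the number of pairs $(i,j)$, $i\ne j$, with $d_{ij}\le r$. By (F1) and the Cauchy--Schwarz inequality, $\mathcal N(r)\ge k^2r/C-k$ for $r\le1$. Hence
\[
\sum_{i\ne j}d_{ij}^{2-n}=(n-2)\int_0^\infty\mathcal N(r)r^{1-n}dr\ge ck^2\int_{2C/k}^1r^{2-n}dr .
\]
So for large $k$ we have $I\ge ck^2\delta^{n-2}L_k$, where $L_k=k^{n-3}$ if $n\ge4$ and $L_k=\log k$ if $n=3$. We compare this with $I<\Lambda A$. If $n\ge4$ we get $\delta^{n-3}\le C\Lambda k^{2-n}$, and if $n=3$ we get $|\log\delta|\ge ck\log k/\Lambda$. In both cases $A=o(1)$. Therefore
\begin{equation}\label{eq:small}
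A+I=o(1),\qquad\max_{i\ne j}\frac\delta{d_{ij}}=o(1),\qquad k^2\delta^{n-2}=o(I).
\end{equation}

\emph{Step 2: the quadratic part.} Write $U_i=U^{R_0}_{\delta,q_i}$, $\varrho_i=\delta+d(\cdot,q_i)$ and $E_{ij}=\int_\Sigma U_i^pU_j$. Integrating by parts and using \eqref{eq:point} with $R=R_0$, we get for $i\neq j$
\[
|\langle U_i,U_j\rangle-(n-2)E_{ij}|\le C\delta^{n-2}\Big(\int_M\varrho_i^{1-n}\varrho_j^{2-n}+\int_\Sigma\varrho_i^{2-n}\varrho_j^{2-n}\Big)\le C\delta^{n-2}d_{ij}^{\frac52-n}.
\]
Indeed both integrals are $O(d_{ij}^{3-n})$ if $n\ge4$ and $O(1+|\log d_{ij}|)$ if $n=3$. For every $r>0$, separating the pairs with $d_{ij}\le r$ from the others gives
\[
\sum_{i\ne j}\delta^{n-2}d_{ij}^{\frac52-n}\le r^{\frac12}I+r^{\frac52-n}k^2\delta^{n-2}.
\]
By \eqref{eq:small} this sum is $o(I)$. So
\begin{equation}\label{eq:quad}
\|S_\xi\|^2=\sum_i\|\tau_iU_i\|^2+(n-2)\sum_{i\ne j}\tau_i\tau_jE_{ij}+o(I).
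\end{equation}

\emph{Step 3: the nonlinear part.} Let $d_i=\min_{j\ne i}d_{ij}$. The sets $B_i=\{q\in\Sigma:d(q,q_i)<d_i/2\}$ are disjoint, and by convexity
\[
S_\xi^{p+1}\ge(\tau_iU_i)^{p+1}+(p+1)(\tau_iU_i)^p\sum_{j\ne i}\tau_jU_j\qquad\text{on }B_i .
\]
From $U_i\le C\delta^{\frac{n-2}2}\varrho_i^{2-n}$ we obtain
\[
\int_{\Sigma\setminus B_i}U_i^{p+1}\le C\Big(\frac\delta{d_i}\Big)^{n-1},\qquad\int_{\Sigma\setminus B_i}U_i^pU_j\le C\,\frac\delta{d_i}\Big(\frac\delta{d_{ij}}\Big)^{n-2}.
\]
For the second bound one treats separately the region $d(\cdot,q_j)<d_{ij}/2$ and its complement. By \eqref{eq:small} these terms add up to $o(I)$, so
\begin{equation}\label{eq:nonl}
\int_\Sigma S_\xi^{p+1}\ge\sum_i\int_\Sigma(\tau_iU_i)^{p+1}+(p+1)\sum_{i\ne j}\tau_i^p\tau_jE_{ij}-o(I).
\end{equation}

\emph{Step 4: conclusion.} By \eqref{eq:theta}, \eqref{eq:quad} and \eqref{eq:nonl},
\[
J_0(S_\xi)\le\sum_iJ_0(\tau_iU_i)-\frac{n-2}4\sum_{i\ne j}E_{ij}+o(I).
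\]
If $d_{ij}$ is below a fixed small constant, integration over $d(\cdot,q_i)\le\delta$ gives $E_{ij}\ge c(\delta/d_{ij})^{n-2}$. For the other pairs $E_{ij}\ge0$, and their contribution to $I$ is $O(k^2\delta^{n-2})=o(I)$. Also, by \eqref{eq:exp},
\[
J_0(\tau_iU_i)=(n-2)\omega\Big(\frac{\tau_i^2}2-\frac{\tau_i^{p+1}}{p+1}\Big)+O(\vartheta(\delta))\le\beta-c(\tau_i-1)^2+C\vartheta(\delta).
\]
Thus there are $c_0,C_0>0$, independent of $\Lambda$, such that for $k\ge k_0(\Lambda)$
\begin{equation}\label{eq:upper}
J_0(S_\xi)\le k\beta+C_0A-c_0I-c_0\sum_i(\tau_i-1)^2\qquad\text{on }Z .
\end{equation}
Take $\Lambda=2C_0/c_0$ and $\eta_k=C_0\sup_ZA$. Then (i) holds. On $Z_e$, \eqref{eq:upper} gives
\[
e\le C_0A\le\eta_k,\qquad I\le\tfrac12\Lambda A,\qquad c_0(\tau_i-1)^2\le\eta_k .
\]
The first two conditions keep $\delta$, and then every $d_{ij}$, away from zero. For large $k$ the three conditions define a compact subset of $X$, in which $Z_e$ is closed. This proves (ii).
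\end{proof}

\section{The linking argument}\label{sec:link}

From now on $k=2^\ell$. We use the coordinates of (F2) near $q_0$, and we index $k$ points by $i=(i_1,\dots,i_\ell)\in\{\pm1\}^\ell$. There are $k-1$ words $\alpha$ of length less than $\ell$ in the letters $\pm1$, including the empty word. Given $r>0$ and a unit vector $\mathbf e_\alpha\in S^{m-1}$ for each such word, set
\begin{equation}\label{eq:tree}
x_i=r\sum_{j=1}^\ell4^{-j}\,i_j\,\mathbf e_{(i_1,\dots,i_{j-1})} .
\end{equation}
Then $|x_i|\le r/3$, and $|x_i-x_{i'}|\ge r4^{-\ell}=r/k^2$ for $i\ne i'$. Formula \eqref{eq:tree} is an expansion in the Haar basis: for any vector space $E$ it defines an isomorphism
\begin{equation}\label{eq:haar}
E^{k-1}\longrightarrow\Big\{(x_i)\in E^k:\ \sum_ix_i=0\Big\}.
\end{equation}
So the configurations \eqref{eq:tree} form a compact manifold $P\cong(S^{m-1})^{k-1}$.

Let $G$ be the automorphism group of the rooted binary tree with leaves $\{\pm1\}^\ell$. It has order $2^{k-1}$ and is generated by the exchanges of the two subtrees below a word $\alpha$. Such an exchange replaces $\mathbf e_\alpha$ by $-\mathbf e_\alpha$ and permutes the other vectors. Hence $G$ acts on $P$ by permuting the points, and the action is free because the points are distinct. For $\delta_*>0$ let
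\[
Y=\Big\{(x,\delta_1,\dots,\delta_k)\in P\times(0,\infty)^k:\ \sum_i\delta_i=\delta_*\Big\}\Big/G .
\]
This is a manifold of dimension $(k-1)(m-1)+k-1$. Let $R=cr/k^2$, with $c$ so small that the terms of
\[
T_a=\sum_iU^R_{\delta_i,x_i},\qquad a=(x,\delta_1,\dots,\delta_k)\in Y,
\]
have disjoint supports, contained in the ball $B(q_0,Cr)$.

\emph{In this section $k$ is fixed and $o(\cdot)$ refers to $\delta_*\to0$.} We choose $r=r(\delta_*)$ so that $\gamma\ge\gamma(q_0)/2$ on $\Sigma\cap B(q_0,Cr)$ and
\begin{equation}\label{eq:r}
\Big(\frac{\delta_*}R\Big)^{n-2}+\sup_{\Sigma\cap B(q_0,Cr)}V=o(\vartheta(\delta_*)).
\end{equation}
In case (a) of Theorem \ref{thm:main} we take $r$ small and fixed. In case (b) we take $r=N\delta_*^{\frac{n-3}{n-2}}$, with $N\to\infty$ slowly enough. This is the only place where (a) or (b) is used.

Let $\Pi(z)=(2z,1-|z|^2)/(1+|z|^2)\in\R^{m+1}$. We define $\R^{m+2}$-valued linear functionals on $\mathcal D^{1,2}(\R^n_+)$ and on $H$ by
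\[
\mu(\varphi)=\int_{\R^m}\varphi\,U^p\,(1,\Pi(z))\,dz,\qquad\mu_{a,i}(v)=\int_\Sigma v\,\big(U^R_{\delta_i,x_i}\big)^p\,\big(1,\Pi(z/\delta_i)\big),
\]
where in the second integral $z$ is the Fermi coordinate at $x_i$. If $\varphi$ is the profile of a bounded sequence $v$ at $(\delta_i,x_i)$, then
\begin{equation}\label{eq:lim}
\mu_{a,i}(v)\to\mu(\varphi),\qquad\int_\Sigma\big(U^R_{\delta_i,x_i}\big)^{p-1}v^2\to\int_{\R^m}U^{p-1}\varphi^2 .
\end{equation}
Indeed $\delta_i/R\to0$, and the tails are controlled by H\"older's inequality since $U\in L^{p+1}(\R^m)$.

The problem $\Delta\varphi=0$, $-\partial_{y_n}\varphi=\kappa U^{p-1}\varphi$ is conformally equivalent to the Steklov problem on the ball. Its eigenvalues are $n-2,\ n,\ n+2,\dots$, and the traces of the first two eigenspaces are spanned by the components of $U\,(1,\Pi)$. Consequently
\begin{equation}\label{eq:gap}
\mu(\varphi)=0\quad\Longrightarrow\quad\int_{\R^n_+}|\nabla\varphi|^2\ge(n+2)\int_{\R^m}U^{p-1}\varphi^2 .
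\end{equation}

\begin{lem}\label{lem:lower}
There are $c_1,\rho_1>0$, independent of $k$, with the following property. If $\delta_*$ is small enough, depending on $k$, then there is $e>0$ such that
\[
J_\lambda(T_a+v)\ge k\beta+e+c_1\|v\|^2
\]
for all $\lambda\in[0,\bar\lambda]$, all $a\in Y$, and all $v\in H$ with $\|v\|\le\rho_1$ and $\mu_{a,i}(v)=0$ for every $i$.
\end{lem}

\begin{proof}
The bubbles in $T_a$ have disjoint supports, and $\sum_i\vartheta(\delta_i)\ge\vartheta(\delta_*)$. So \eqref{eq:exp} and \eqref{eq:r} give, uniformly in $a$ and $\lambda$,
\begin{equation}\label{eq:Ta}
J_\lambda(T_a)\ge k\beta+\Big(\frac b4\gamma(q_0)+o(1)\Big)\vartheta(\delta_*),\qquad\|J_\lambda'(T_a)\|^2=o(\vartheta(\delta_*)).
\end{equation}

We claim that, for small $\delta_*$, every $v$ annihilated by all the $\mu_{a,i}$ satisfies
\begin{equation}\label{eq:coer}
n\int_\Sigma K_\lambda T_a^{p-1}v^2\le\frac{n+1}{n+2}\|v\|^2 .
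\end{equation}
Otherwise there is a sequence $\delta_*\to0$ with functions $v$ of norm one violating \eqref{eq:coer}. We may assume $v\rightharpoonup\bar v$ in $H$. Since $H$ embeds compactly in $L^2(M)$ and in $L^2(\Sigma)$,
\[
1=\|\bar v\|^2+\int_M|\nabla(v-\bar v)|^2+o(1).
\]
Let $\varphi_i$ be the profile of $v$, or equivalently of $v-\bar v$, at $(\delta_i,x_i)$. For each $L$ the balls $B(x_i,L\delta_i)$ are eventually disjoint, so $\sum_i\|\nabla\varphi_i\|_2^2\le1$. By \eqref{eq:lim}, $\mu(\varphi_i)=0$. Moreover $K_\lambda\to1$ uniformly on the support of $T_a$. By \eqref{eq:lim} and \eqref{eq:gap}, the left side of \eqref{eq:coer} tends to
\[
n\sum_i\int_{\R^m}U^{p-1}\varphi_i^2\le\frac n{n+2},
\]
a contradiction.

Fix $\epsilon>0$ with $(1+\epsilon)\frac{n+1}{n+2}<1$. By homogeneity and Taylor's formula, for $T\ge0$ and $v\in\R$,
\[
\big((T+v)^+\big)^{p+1}\le T^{p+1}+(p+1)T^pv+(1+\epsilon)\frac{p(p+1)}2T^{p-1}v^2+C|v|^{p+1}.
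\]
Since $(n-2)p=n$, this inequality, \eqref{eq:coer} and the trace inequality give
\[
J_\lambda(T_a+v)\ge J_\lambda(T_a)-\|J_\lambda'(T_a)\|\|v\|+3c_1\|v\|^2-C\|v\|^{p+1},
\]
with $c_1$ and $C$ independent of $k$. Choose $\rho_1$ with $C\rho_1^{p-1}\le c_1$. For $\|v\|\le\rho_1$ the right side is at least
\[
J_\lambda(T_a)-\frac{\|J_\lambda'(T_a)\|^2}{4c_1}+c_1\|v\|^2,
\]
and \eqref{eq:Ta} concludes the proof.
\end{proof}

For $w=(\tau,\zeta,\sigma)\in(0,\infty)\times\R^m\times(0,\infty)$ put
\[
U^w(y)=\tau U_\sigma(z-\zeta,y_n),\qquad\Theta(w)=\mu(U^w-U),\qquad w_0=(1,0,1).
\]
On $\R^m$, the derivatives of $U^w$ at $w_0$ are nonzero multiples of the components of $U\,(1,\Pi)$. Hence $\Theta'(w_0)$ is invertible, and $\Theta$ is a diffeomorphism onto its image on some closed ball $\mathcal B$ centred at $w_0$. We fix $\rho\in(0,\rho_1]$, independent of $k$, so small that
\begin{equation}\label{eq:rho}
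C_1\rho<\|\nabla U\|_2,\qquad\text{and}\qquad\|\nabla(U^w-U)\|_2\le C_1\rho\ \Longrightarrow\ w\in\operatorname{int}\mathcal B .
\end{equation}

Let $\Gamma_\lambda$ be the set of continuous maps $h:[0,1]\times X\to H$ such that
\[
h(0,\xi)=S_\xi,\qquad J_\lambda(h(s,\xi))\le J_0(S_\xi)\qquad\text{for all }s\text{ and }\xi .
\]

\begin{prop}\label{prop:link}
Let $k=2^\ell$ be so large that Proposition \ref{prop:upper} holds and $\eta_k<c_1\rho^2$. There is $e>0$ such that
\[
\sup_{\xi\in Z}J_\lambda(h(1,\xi))\ge k\beta+e\qquad\text{for all }\lambda\in[0,\bar\lambda]\text{ and }h\in\Gamma_\lambda .
\]
\end{prop}

\begin{proof}
Take $\delta_*$ small and $e$ as in Lemma \ref{lem:lower}. For $(s,\xi,a)\in[0,1]\times X\times Y$ set
\[
F_s(\xi,a)=\bigg(\Big(f(q_j)-\frac1k\sum_lf(q_l)\Big)_{j},\ \Big(\mu_{a,i}\big(h(s,\xi)-T_a\big)\Big)_i\bigg).
\]
The first component has sum zero and is equivariant under the symmetric group, and the second is equivariant under $G$. So $F_s$ is a continuous section of a vector bundle over $X\times Y$ of rank
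\[
(k-1)(m-1)+k(m+2)=\dim X+\dim Y .
\]
Let $O_s=\{(\xi,a):\|h(s,\xi)-T_a\|<\rho\}$. By Lemma \ref{lem:lower}, it is enough to show that $F_1$ has a zero in $O_1$. We do this by counting zeros modulo $2$.

\emph{Step 1: compactness of the zero set.} Suppose that $F_s(\xi,a)=0$ and that $v=h(s,\xi)-T_a$ has norm at most $\rho$. Then $\xi\in Z$, and
\[
k\beta+e+c_1\|v\|^2\le J_\lambda(h(s,\xi))\le J_0(S_\xi)\le k\beta+\eta_k .
\]
Hence $\|v\|<\rho$ and $\xi\in Z_e$. By Proposition \ref{prop:upper}, $h(s,\xi)$ stays in a compact subset of $H$. If some $\delta_i$ tended to zero along a sequence of such zeros, the profile of $v$ at $(\delta_i,x_i)$ would be $-U$, against \eqref{eq:rho}. So the zeros form a compact subset of the open set $\bigcup_s\{s\}\times O_s$.

It follows that the mod $2$ Euler number of $F_s$ on $O_s$ is well defined and independent of $s$. (It is the parity of the number of zeros of a nearby smooth transverse section, and a compact $1$-manifold has an even number of boundary points.) It remains to show that this number is $1$ for $s=0$. This involves neither $h$ nor $\lambda$.

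\emph{Step 2: matching the bubbles.} We claim that, for small $\delta_*$, if $\|S_\xi-T_a\|\le\rho$ then the points of $\xi$ can be labelled in a unique way so that
\[
w_i:=\Big(\tau_i,\ \frac{\psi_{x_i}^{-1}(q_i)}{\delta_i},\ \frac\delta{\delta_i}\Big)\in\mathcal B\qquad\text{for all }i,
\]
and that, uniformly in such $(\xi,a)$,
\begin{equation}\label{eq:match}
\mu_{a,i}(S_\xi-T_a)=\Theta(w_i)+o(1).
\end{equation}

Consider any sequence of such pairs with $\delta_*\to0$, and take profiles at $(\delta_i,x_i)$. The profile of $T_a$ is $U$. Up to a subsequence, the profile of a term $\tau_jU^{R_0}_{\delta,q_j}$ of $S_\xi$ is some $U^w$ if
\[
\frac\delta{\delta_i}+\frac{\delta_i}\delta+\frac{d(q_j,x_i)}{\delta_i}
\]
stays bounded, and it is zero otherwise. By the first condition in \eqref{eq:rho}, for each $i$ at least one term has a nonzero profile. One term cannot serve two indices, because $d(x_i,x_{i'})/\delta_*\to\infty$. As there are $k$ terms and $k$ indices, exactly one term serves each $i$. The profile of $S_\xi-T_a$ is then $U^w-U$ with $w=\lim w_i$, and $w\in\operatorname{int}\mathcal B$ by \eqref{eq:rho}. Now \eqref{eq:match} follows from \eqref{eq:lim}. The labelling is unique, and locally constant, because the points $x_i$ are far apart on the scale $\delta_*$.

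\emph{Step 3: the count.} On $O_0$, deform the second component of $F_0$ linearly into $(\Theta(w_i))_i$. At a zero of this homotopy with $\|S_\xi-T_a\|\le\rho$, \eqref{eq:match} gives $w_i=w_0+o(1)$ for all $i$. For any $(\xi,a)$ with this property we have
\[
\delta,\,\delta_i=(1+o(1))\frac{\delta_*}k,\qquad\tau_i=1+o(1),\qquad\|S_\xi-T_a\|=o(1),
\]
and $I=o(A)$ by \eqref{eq:r}. So for small $\delta_*$ the zeros stay in a compact subset of $O_0$, and the Euler number is unchanged.

The equations $\Theta(w_i)=0$ say that $\tau_i=1$, $q_i=x_i$ and $\delta=\delta_i=\delta_*/k$. They cut out transversally a copy of $P/G$ in $O_0$. On it, by (F2), the first component of the section is $(\pi(x_i))_i$. This is the image of $(\pi(\mathbf e_\alpha))_\alpha$ under the isomorphism \eqref{eq:haar} with $E=\R^{m-1}$. It vanishes exactly when $\mathbf e_\alpha=\pm(1,0,\dots,0)$ for every $\alpha$. These zeros are nondegenerate, since $\pi:S^{m-1}\to\R^{m-1}$ is a local diffeomorphism at the two poles. They are $2^{k-1}$ points of $P$, so they form a single $G$-orbit. The Euler number is therefore $1$.
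\end{proof}

\section{Proof of Theorem \ref{thm:main}: completed}\label{sec:end}

For $k=2^\ell$ as in Proposition \ref{prop:link} and $\lambda\in[0,\bar\lambda]$, define
\[
c_k(\lambda)=\inf_{h\in\Gamma_\lambda}\ \sup_{\xi\in Z}J_\lambda(h(1,\xi)).
\]
Since $J_\lambda\le J_0$, the map $h(s,\xi)=S_\xi$ belongs to $\Gamma_\lambda$. Propositions \ref{prop:upper} and \ref{prop:link} give
\begin{equation}\label{eq:level}
k\beta<c_k(\lambda)\le k\beta+\eta_k .
\end{equation}
As $\lambda$ grows, $J_\lambda$ decreases and $\Gamma_\lambda$ increases. So $c_k$ is nonincreasing, it is differentiable almost everywhere, and
\begin{equation}\label{eq:BV}
\int_0^{\bar\lambda}|c_k'(\lambda)|\,d\lambda\le\eta_k .
\end{equation}

\begin{lem}\label{lem:mono}
Suppose that $c_k$ is differentiable at $\lambda\in(0,\bar\lambda)$. Then $J_\lambda$ has a critical point $u$ such that
\[
D(u)\le|c_k'(\lambda)|\qquad\text{and}\qquad J_\lambda(u)=N'\beta+\epsilon,
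\]
where $N'\in\mathbb Z$ and $0<\epsilon\le\eta_k+C|c_k'(\lambda)|$.
\end{lem}

\begin{proof}
Write $c=c_k(\lambda)$. Let $s_j\downarrow0$ and $\lambda_j=\lambda-s_j$. Choose $h_j\in\Gamma_{\lambda_j}\subset\Gamma_\lambda$ with
\[
\sup_{\xi\in Z}J_{\lambda_j}(h_j(1,\xi))\le c_k(\lambda_j)+s_j^2 .
\]
With $B=|c_k'(\lambda)|+1$, we have $J_\lambda\le J_{\lambda_j}\le c+Bs_j$ on $h_j(1,Z)$ for large $j$. Let
\[
\mathcal S_j=\{u\in h_j(1,Z):\ J_\lambda(u)\ge c-s_j^2\},
\]
which is not empty. For $u\in\mathcal S_j$,
\begin{equation}\label{eq:D}
D(u)=\frac{J_{\lambda_j}(u)-J_\lambda(u)}{s_j}\le\frac{c_k(\lambda_j)-c}{s_j}+2s_j=|c_k'(\lambda)|+o(1).
\end{equation}

We claim that there is $u_j\in H$ with
\[
\operatorname{dist}(u_j,\mathcal S_j)\le2\sqrt{s_j},\qquad|J_\lambda(u_j)-c|\le2Bs_j,\qquad\|J_\lambda'(u_j)\|\le8B\sqrt{s_j}.
\]
If not, the quantitative deformation lemma \cite[Lemma 2.3]{W} gives a continuous $\Phi:[0,1]\times H\to H$ with $\Phi(0,\cdot)=\mathrm{id}$, along which $J_\lambda$ does not increase, and such that $J_\lambda\le c-Bs_j$ on $\Phi(1,\mathcal S_j)$. Then $\Phi(s,h_j(s,\xi))$ belongs to $\Gamma_\lambda$, and for $s=1$ its energy on $Z$ is at most $c-s_j^2$. This contradicts the definition of $c$.

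By the trace inequality, $D^{1/(p+1)}$ is Lipschitz continuous on the whole of $H$. So \eqref{eq:D} yields $\limsup D(u_j)\le|c_k'(\lambda)|$. Let $u,N,\bar q_i$ be given by Lemma \ref{lem:PS}. Then $D(u)\le|c_k'(\lambda)|$. Moreover
\[
0\le1-K_\lambda^{2-n}\le(n-2)\lambda V\le CVK_\lambda^{1-n}\qquad\text{on }\Sigma,
\]
so that, whatever the value of $N$,
\[
0\le\sum_{i=1}^N\big(1-K_\lambda(\bar q_i)^{2-n}\big)\le C|c_k'(\lambda)| .
\]
Finally
\[
J_\lambda(u)=(k-N)\beta+(c-k\beta)+\beta\sum_{i=1}^N\big(1-K_\lambda(\bar q_i)^{2-n}\big),
\]
and the lemma follows from \eqref{eq:level}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:BV} and Fatou's lemma, for almost every $\lambda\in(0,\bar\lambda)$ all the functions $c_k$ are differentiable at $\lambda$, and $c_k'(\lambda)\to0$ along a sequence of values of $k$. Fix such a $\lambda$. Lemma \ref{lem:mono} gives critical points $u_j$ of $J_\lambda$ with
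\begin{equation}\label{eq:final}
D(u_j)\to0,\qquad J_\lambda(u_j)=N_j\beta+\epsilon_j,\qquad N_j\in\mathbb Z,\quad\epsilon_j>0,\quad\epsilon_j\to0 .
\end{equation}
For large $j$ we have $J_\lambda(u_j)\ne0$, so $u_j$ is a positive solution of \eqref{eq:Pl}.

Suppose that a subsequence is uniformly bounded on $\Sigma$. By coercivity and elliptic estimates, a further subsequence converges in $C^1(M)$ to a solution $u$. This solution is positive, because $\|u_j\|$ is bounded away from zero. By Lemma \ref{lem:an}, $J_\lambda(u_j)$ is eventually constant along this subsequence, which is incompatible with \eqref{eq:final}. Hence $\max_\Sigma u_j\to+\infty$. In view of Remark \ref{rem:norm}, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:const}]
For (i), apply Theorem \ref{thm:main} with $K\equiv1$ and $q_0$ any point where $\gamma>0$. Then multiply the solutions by $(1+t)^{\frac{n-2}2}$.

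For (ii), suppose first that $v$ is a positive solution. Let $\kappa_1$ be the first eigenvalue of $L_g$ with the boundary condition $\partial_\nu\phi+\gamma\phi=0$, and let $\phi>0$ be an eigenfunction. Green's formula gives $\kappa_1\int_M\phi v=(n-2)\int_\Sigma\phi v^p>0$, so the problem is coercive.

Conversely, assume coercivity. If $\gamma$ is positive somewhere, we use (i). If $\gamma\equiv0$, a solution exists by \cite[Theorem 1.2]{MN}, which solves Escobar's problem on every manifold of positive type. If $\gamma(q)<0$ at some point, \eqref{eq:exp} shows that $\sup_{\tau>0}J_0(\tau U^{R_0}_{\delta,q})<\beta$ for small $\delta$. The mountain pass level of $J_0$ then lies in $(0,\beta)$. Critical points have nonnegative energy, so Lemma \ref{lem:PS} holds with $N=0$ and gives a positive solution.
\end{proof}

\begin{rem}
Theorem \ref{thm:const} also applies to a problem with no artificial perturbation. Let $\kappa_g$ be the largest principal curvature of $\partial M$. The function $\gamma=\frac{n-2}2(\kappa_g-h_g)$ is Lipschitz and nonnegative, and it is positive at the non-umbilic points. With this $\gamma$, $\varepsilon=1$ and $K\equiv1$, problem \eqref{eq:P} says that $v^{\frac4{n-2}}g$ is scalar-flat and has largest principal curvature equal to $2$. So every manifold of positive type with a non-umbilic boundary point carries an unbounded sequence of such conformal metrics, of class $C^1$ up to the boundary. This holds in every dimension $n\ge3$, in contrast with the compactness theorem of \cite{GKMW2} for the mean curvature.
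\end{rem}

\section{Appendix}

This section contains the proofs of the lemmas of Section \ref{sec:prel}.

\begin{proof}[Proof of Lemma \ref{lem:one}]
In Fermi coordinates at $q$ we have $\partial_\nu=-\partial_{y_n}$, $g^{nn}=1$, $g^{in}=0$ and
\[
g^{ij}=\delta_{ij}+2h_{ij}y_n+O(|y|^2),\qquad\sqrt{\det g}=1+O(|y|^2),
\]
for $i,j\le m$. Here $(h_{ij})$ is the second fundamental form at $q$, which is trace-free because $h_g\equiv0$. The function $U_\delta$ is harmonic and $|\nabla^lU_\delta|\le C\delta^{\frac{n-2}2}\varrho^{2-n-l}$. The cut-off has zero normal derivative on $\{y_n=0\}$. These facts give \eqref{eq:point}.

By the Sobolev and trace inequalities, $\|J_0'(u)\|$ is controlled by the norms of the right sides of \eqref{eq:point} in $L^{\frac{2n}{n+2}}(M)$ and $L^{\frac{2(n-1)}n}(\Sigma)$ respectively. The terms containing $\mathbf 1$ have norm $O((\delta/R)^{\frac{n-2}2})$. The other terms have norm $O(\delta^{1/2})$ if $n=3$ and $O(\delta|\log\delta|)$ if $n\ge4$. This proves the third formula in \eqref{eq:exp}.

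The Euclidean Dirichlet integral of $u$ is $(n-2)\omega+O((\delta/R)^{n-2})$. The term $h_{ij}y_n\partial_iu\,\partial_ju$ has integral zero, since $u$ is radial in $z$ and $(h_{ij})$ is trace-free. The remaining interior terms are bounded by
\[
C\int(|y|^2|\nabla u|^2+u^2)\le C\delta^{n-2}\int_{|y|\le R_0}\varrho^{4-2n}dy=o(\vartheta(\delta)).
\]
On the boundary, $\int_\Sigma(\gamma-\gamma(q))u^2=o(\vartheta(\delta))$ by H\"older continuity. If $n\ge4$,
\[
\int_\Sigma u^2=\delta\int_{\R^m}U^2+O(\delta^{n-2}R^{3-n})+o(\delta).
\]
If $n=3$,
\[
\int_\Sigma u^2=2\pi\delta\log(R/\delta)+O(\delta)=2\pi\vartheta(\delta)+O(\delta/R).
\]
This proves the first formula. The second follows from $\int_\Sigma u^{p+1}=\omega+O((\delta/R)^{n-1})+O(\delta^2|\log\delta|)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:PS}]
This is Struwe's global compactness theorem \cite{S1}, adapted to the boundary problem by Almaraz \cite{A2}. We recall the argument to show how the coefficient $K_\lambda$ enters.

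The identity $(p+1)J_\lambda(u_j)-J_\lambda'(u_j)[u_j]=\frac{p-1}2\|u_j\|^2$ shows that $(u_j)$ is bounded. Testing with $u_j^-$ gives $\|u_j^-\|\to0$, so we may assume $u_j\ge0$. Up to a subsequence $u_j\rightharpoonup u$, and $u$ is a critical point. By the Brezis--Lieb lemma and the compact embeddings, $w_j=u_j-u$ is a Palais--Smale sequence for
\[
\frac12\int_M|\nabla w|^2-\frac{n-2}{p+1}\int_\Sigma K_\lambda|w|^{p+1},
\]
and $u_j^{p+1}-u^{p+1}-|w_j|^{p+1}\to0$ in $L^1(\Sigma)$.

If $w_j$ does not tend to zero in $H$, it has a nonzero profile $\varphi$ at some $(\delta_j,q_j)$, with $\delta_j\to0$ and $q_j\to\bar q$. Since $K_\lambda$ is continuous, $\varphi$ is harmonic and $-\partial_{y_n}\varphi=(n-2)K_\lambda(\bar q)|\varphi|^{p-1}\varphi$. It is also the profile of $u_j$, so $\varphi\ge0$. By the classification of Li and Zhu \cite{LZ}, $\varphi=K_\lambda(\bar q)^{-\frac{n-2}2}U$ up to a translation and a dilation. Hence $\int_{\R^m}\varphi^{p+1}=\omega K_\lambda(\bar q)^{1-n}$.

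We subtract this bubble from $w_j$ and repeat. Each step lowers $\int_\Sigma|w_j|^{p+1}$ by a fixed amount, so the process stops after $N$ steps. We obtain, in the sense of measures on $\Sigma$,
\[
u_j^{p+1}\rightharpoonup u^{p+1}+\omega\sum_{i=1}^NK_\lambda(\bar q_i)^{1-n}\boldsymbol\delta_{\bar q_i},
\]
where $\boldsymbol\delta_q$ is the Dirac mass at $q$. Testing with $V$ gives the limit of $D(u_j)$. Testing with $K_\lambda$ gives the formula for $c$, because
\[
J_\lambda(u_j)-\tfrac12J_\lambda'(u_j)[u_j]=\frac{n-2}{2(n-1)}\int_\Sigma K_\lambda u_j^{p+1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:an}]
For $\phi\in C(\Sigma)$ let $\mathcal G\phi\in H$ be the solution of $L_gv=0$, $\partial_\nu v+\gamma v=\phi$. By elliptic estimates, $\phi\mapsto(\mathcal G\phi)|_\Sigma$ is a compact operator on $C(\Sigma)$. The traces of the positive solutions of \eqref{eq:Pl} are the zeros of
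\[
\Psi(w)=w-(n-2)\,\mathcal G(K_\lambda w^p)\big|_\Sigma
\]
in the open cone of positive continuous functions. There $\Psi$ is real analytic, and its derivative is a compact perturbation of the identity.

We apply the Ljapunov--Schmidt reduction at $u|_\Sigma$, with the analytic implicit function theorem. It gives a neighbourhood of $0$ in some $\R^l$, and on it analytic maps $\zeta\mapsto w(\zeta)\in C(\Sigma)$ and $\zeta\mapsto\Xi(\zeta)\in\R^l$, with $w(0)=u|_\Sigma$. The zeros of $\Psi$ near $u|_\Sigma$ are exactly the functions $w(\zeta)$ with $\Xi(\zeta)=0$. For such $\zeta$, the solution $u(\zeta)=(n-2)\mathcal G(K_\lambda w(\zeta)^p)$ has energy
\[
E(\zeta)=\frac{n-2}{2(n-1)}\int_\Sigma K_\lambda w(\zeta)^{p+1},
\]
and $E$ is analytic.

If the lemma were false, $0$ would lie in the closure of the semianalytic set $\{\Xi=0,\ E\ne E(0)\}$. By the curve selection lemma \cite{L}, there would be an analytic arc $\zeta(s)$ with $\zeta(0)=0$ which lies in this set for $s>0$. But $s\mapsto u(\zeta(s))$ is a $C^1$ path of critical points of $J_\lambda$ in $H$, so its energy is constant. This is a contradiction.
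\end{proof}

\end{document}
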